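\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SDer}{SDer}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PL}{PreLie}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ins}{\triangleright}

\begin{document}

\title[Uniform stability for derivations of free associative algebras]{Uniform homological stability for Lie algebras\\ of derivations of free associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
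We prove that, if $n$ is large compared to $d$, the $d$-th homology of the Lie algebra of positive derivations of the free associative algebra on $n$ generators vanishes in all weights greater than $2d$. Thus the whole homology group is finite-dimensional and equal to the stable value computed by Dotsenko, which was only known to be attained one weight at a time. In particular, for large $n$ this Lie algebra is finitely presented, with relations of weight at most four. This is a noncommutative counterpart, in large rank, of Gelfand's finiteness conjecture for Lie algebras of vector fields. The proof is a positivity estimate for a weighted Laplace operator. We also show that uniform stability fails for the operad of pre-Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two classical questions on vector fields}
The homology of the Lie algebra $L_1(n)$ of polynomial vector fields without constant and linear terms is graded by weight, and one may study it in two regimes. One may fix the weight $k$ and the homological degree $d$, and let $n$ grow. Then invariant theory applies, and one arrives at the stability theorem of Fuchs \cite{Fu}. Or one may fix $n$ and $d$, and ask about all weights at once. It is this second question that governs generators, relations and syzygies. For $n=1$ it was answered by Goncharova \cite{Go}, and for $d\le2$ it was studied by Feigin and Fuchs \cite{FF}. Gelfand's conjecture of 1970, according to which these homology groups are always finite-dimensional, was proved only recently by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}, who showed that tensor products of modules of tensor fields are Noetherian.

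\subsection{Derivations of free algebras}
We work over a field $\Bbbk$ of characteristic zero, and $V$ denotes a vector space of dimension $n$. Dotsenko \cite{Do} answered the first question for every augmented operad $\calO$: the stable homology of the Lie algebra $\Der^+(\calO(V))$ of positive derivations of the free algebra is computed by the wheeled bar construction of $\calO$. The case $\calO=\Com$ is that of $L_1(n)$. His method describes the weight $k$ part $H_d^{(k)}$ for $n>k+2d$, so for any given $n$ it leaves out all but finitely many weights.

The earlier results in degree one have the same limitation. Kassabov \cite{Ka} determined the abelianization of $\Der^+(\Lie(V))$ in weights less than $n(n-1)$. Morita, Sakasai and Suzuki \cite{MSS} did so for $\Der^+(\Ass(V))$ in weights less than $n$, and asked whether that Lie algebra is finitely generated. The obstacle is that these arguments need a generator that does not occur in the expression at hand, and a long word uses them all. Nor is commutative algebra available, since the Lie algebras have exponential growth.

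\subsection{Homology in all weights}
Our main result answers the second question for free associative algebras of large rank, in every homological degree.

\begin{itheorem}[Th.~\ref{th:main}]
For every $d$ there is an integer $n_0(d)$ such that for $\dim(V)\ge n_0(d)$ we have
\[
H_d^{(k)}(\Der^+(\Ass(V)),\Bbbk)=0\qquad\text{for all }k>2d,
\]
and the whole of $H_d(\Der^+(\Ass(V)),\Bbbk)$ equals its stable value.
\end{itheorem}

In particular, for large $n$ this Lie algebra is finitely presented and of type $FP_d$. Uniformity in the weight is asserted for all operads in \cite[Th.~5.1]{Do}, but the arguments there give stability in each weight separately. Our second result shows that the difference is real.

\begin{itheorem}[Th.~\ref{th:prelie}]
For every $V\ne0$, the abelianization of $\Der^+(\PL(V))$ grows exponentially faster than its stable value. In particular, it is not uniformly mixed representation stable.
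\end{itheorem}

\subsection{The method}
We show that a Laplace operator is invertible in large weights. For $L_1(1)$ this approach goes back to Gelfand, Feigin and Fuchs \cite{GFF}, see also Weinstein \cite{We}; there the spectrum can be computed, whereas we can only estimate it. The operator cuts out a subword and reinserts it. Reinsertion in the same place gives a positive term of order $nk^2$, but the other terms may have norm of order $k^3$. We deal with them in three steps. First, we enlarge the Lie algebra by derivations that insert a word into all the gaps of another one. Reinsertion is then a rotation of a segment, and sums of rotations are positive. Second, we give the removal of a subword of weight $b$ the coefficient $b^{\eta-1}$ with $\eta$ small, so that about $1/\eta$ scales of length contribute equally to the main term. Third, we show that the error terms do not gain this factor; for overlapping subwords this rests on the factorization \eqref{eq:factor}. The resulting $n_0(d)$ is effective but large.

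\subsection*{Structure of the paper}
Section \ref{sec:recoll} records the stable results that we use. In Section \ref{sec:laplace}, we introduce the larger Lie algebra and compute its Laplace operator. Section \ref{sec:rot} proves three inequalities for functions of words. In Section \ref{sec:main}, we deduce the main theorem. Section \ref{sec:disc} contains the counterexample and some comments on other Lie algebras of derivations.

\section{Recollections}\label{sec:recoll}

A derivation of $\calO(V)$ has weight $k$ if it sends $V$ to elements of degree $k+1$. For the operads considered here, $\Der^+(\calO(V))$ is the span of derivations of positive weight. Homology has trivial coefficients unless stated otherwise. We denote by $V(\alpha,\beta)$ the irreducible $GL(V)$-module whose highest weight has positive part $\alpha$ and negative part $\beta$. Following \cite{CF} and \cite[Sec.~5.1]{Do}, \emph{uniform} stability of multiplicities means that there is a single $N$ such that the multiplicity of each $V(\alpha,\beta)$ is the same for all $n\ge N$ for which that module is defined.

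By \cite[Th.~4.2]{Do} and its proof, for $n>d+p$ the space
\[
\big(H_d(\Der^+(\calO(V)))\otimes\Hom(V^{\otimes p},V^{\otimes q})\big)^{\mathfrak{gl}(V)}
\]
is the corresponding component of the coPROP completion of the wheeled bar homology $H_\bullet(\mathsf{B}^{\circlearrowleft}(\calO))$.

\begin{proposition}[\cite{Do}]\label{prop:stable}
For fixed $d$ and $k$, the multiplicities in $H_d^{(k)}(\Der^+(\Ass(V)))$ do not depend on $n$ once $n$ is large. If $k>2d$ and $n>k+2d$, this module is zero.
\end{proposition}

\begin{proof}
The module is a subquotient of a sum of copies of $\Hom(V^{\otimes d},V^{\otimes(k+d)})$, so it is determined by the spaces above with $p\le k+d$. By \cite[Cor.~4.9]{Do}, a class in $H_j(\mathsf{B}^{\circlearrowleft}(\Ass))$ has weight $j$, or weight $j+1$ with $j\ge1$. Weights and degrees add in the coPROP completion.
\end{proof}

Our complexes are defined over $\mathbb{Q}$, so from now on we take $\Bbbk=\mathbb{R}$.

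\section{Alternating words and the Laplace operator}\label{sec:laplace}

\subsection{A larger Lie algebra}
Consider the alphabet $\{x_1,\ldots,x_n,y\}$. Its letters are of two \emph{types}: the $x_i$ form one type, and $y$ the other. A string is \emph{alternating} if adjacent letters have different types. A \emph{monomial} is a symbol $F=f\partial_c$, where $c$ is a letter, called the \emph{root}, and $f$ is an alternating string of length $2b+1\ge3$ whose first and last letters have the type of $c$. Its weight is $|F|=b$.

We view $F$ as the derivation of the free associative algebra on this alphabet that sends $c$ to $f$ and the other letters to zero. The span $\q$ of all monomials is a Lie algebra, with
\[
[F,G]=F\ins G-G\ins F,\qquad f\partial_c\ins g\partial_{c'}=\sum_{g=\alpha c\beta}\alpha f\beta\,\partial_{c'}.
\]

\begin{lemma}\label{lm:retract}
The graded Lie algebra $\Der^+(\Ass(V))$ is a retract of $\q$. Hence its homology is a direct summand of $H_\bullet(\q)$.
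\end{lemma}

\begin{proof}
The elements $v_i=x_iy$ freely generate a subalgebra preserved by $\q$, so restriction is a morphism $\q\to\Der^+(\Ass(V))$. It sends $x_{i_0}y\cdots yx_{i_b}\partial_{x_j}$ to $v_{i_0}\cdots v_{i_b}\partial_{v_j}$. Thus it is bijective on the subalgebra spanned by monomials with root different from $y$.
\end{proof}

\subsection{The Laplace operator}
Declare the monomials orthonormal, and write $*$ for adjoints. On the exterior algebra $\bigwedge\q$, let $\varepsilon_F$ be multiplication by $F\in\q$, let $\iota_F=\varepsilon_F^*$, and let $L_F$ be the derivation extending $F\ins(-)$. For $F=f\partial_c$, the derivation $L_F^*$ replaces a proper substring $f$ by $c$ in all possible ways.

We use two parameters $0<\eta\le\frac12$ and $\Lambda\ge1$, and put
\[
\theta=1-\eta,\qquad \lambda_{x_i}=1,\quad\lambda_y=\Lambda,\qquad m_F=\lambda_c|F|^{-\theta}\quad\text{for }F=f\partial_c.
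\]
All monomials of $G\ins F$ have the same root and weight, so $m_{G\ins F}$ makes sense. The Chevalley--Eilenberg differential and our homotopy are the following sums over monomials:
\[
\mathrm{d}=\sum_GL_G\iota_G,\qquad h=\sum_Fm_F\,\varepsilon_FL_F^*.
\]
Let $[\xi\to\zeta]$ be the derivation that replaces an occurrence of the string $\xi$ by $\zeta$ in all possible ways, and let $[\xi\to\zeta]'$ do so for proper substrings only.

\begin{proposition}\label{prop:formula}
The operator $D=\mathrm{d}h+h\mathrm{d}$ equals $D_0-D_1-D_2+D_3-D_4+D_5+D_6$, where
\begin{align*}
D_0&=\sum m_F\,L_FL_F^*,&
D_1&=\sum(m_F-m_{G\ins F})\,\varepsilon_{G\ins F}\,\iota_GL_F^*,\\
D_2&=\sum m_{G\ins F}\,\varepsilon_{G\ins F}\,\iota_{F\ins G},&
D_3&=\sum m_{f\partial_c}\,\varepsilon_{f\partial_c}[c'\to c]\,\iota_{f\partial_{c'}},\\
D_4&=\sum m_{f\partial_c}\,\varepsilon_{f\partial_c}[f\to g]'\iota_{g\partial_c},&
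D_5&=\sum m_{\beta\mu\partial_c}\,\varepsilon_{\beta\mu\partial_c}[\beta c'\to c\nu]\,\iota_{\mu\nu\partial_{c'}},
\end{align*}
and $D_6$ is obtained from $D_5$ by reversing all strings. The sums run over all monomials of the indicated forms, and $\beta,\mu,\nu$ are nonempty.
\end{proposition}

\begin{proof}
For monomials $F$ and $G$ we have
\[
\iota_G\varepsilon_F+\varepsilon_F\iota_G=\delta_{F,G},\qquad [L_G,\varepsilon_F]=\varepsilon_{G\ins F},\qquad[\iota_G,L_F^*]=\iota_{F\ins G}.
\]
These relations give
\begin{equation}\label{eq:D}
D=D_0+\sum_{F,G}m_F\big(-\varepsilon_{G\ins F}\iota_GL_F^*-\varepsilon_FL_G\iota_{F\ins G}+\varepsilon_F[L_F^*,L_G]\iota_G\big).
\end{equation}
Let $F=f\partial_c$ and $G=g\partial_{c'}$. The commutator $[L_F^*,L_G]$ is a derivation, so we compute it on one monomial. The operator $L_F^*L_G$ replaces a letter $c'$ by $g$, and then an occurrence of $f$ by $c$. The terms where $f$ is disjoint from $g$ cancel against $L_GL_F^*$, leaving only the part $\delta_{c,c'}[f\to g]'$ of the latter. In the other terms, $f$ lies strictly inside $g$, strictly contains $g$, coincides with $g$, or overlaps one end of $g$. Therefore
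\begin{align*}
[L_F^*,L_G]={}&L_{L_F^*G}+L^*_{L_G^*F}+\delta_{f,g}[c'\to c]-\delta_{c,c'}[f\to g]'\\
&+\sum_{f=\beta\mu,\ g=\mu\nu}[\beta c'\to c\nu]+\sum_{f=\mu\beta,\ g=\nu\mu}[c'\beta\to\nu c].
\end{align*}
Substitute this into \eqref{eq:D}. The last four terms give $D_3-D_4+D_5+D_6$. The first gives $\sum m_F\varepsilon_FL_G\iota_{F\ins G}$, which cancels the middle term of \eqref{eq:D}. The second gives
\[
\sum m_{G\ins F}\,\varepsilon_{G\ins F}L_F^*\iota_G=\sum m_{G\ins F}\,\varepsilon_{G\ins F}(\iota_GL_F^*-\iota_{F\ins G}),
\]
which combines with the remaining term of \eqref{eq:D} into $-D_1-D_2$.
\end{proof}

The same formulas define an $S_d$-equivariant operator on $\q^{\otimes d}$ inducing $D$ on $\bigwedge^d\q$. Here $\varepsilon_F\iota_G$ replaces a factor $G$ by $F$, and $\varepsilon_FX\iota_G$ in addition applies $X$ to one of the other factors. We denote this operator by $D$ as well.

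\section{Rotations of subwords}\label{sec:rot}

\subsection{Notation}
Fix $k\ge d\ge1$ and a unit vector $\phi$ of weight $k$ in $\q^{\otimes d}$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending \emph{only on $d$}. Constants $C_\eta$ may depend on $d$ and $\eta$, but not on $n$, $k$, $\Lambda$ or $\phi$. We put $K=k+d\le 2k$ and $\delta=2^{-1/\eta}$.

A \emph{word} is a string in the letters $x_i$ only, and $\ell$ denotes its length. A \emph{rooted word} is a possibly empty word together with a root. Erasing $y$ from $f$ identifies the monomials $f\partial_c$ with the rooted words of length at least two (for $c\ne y$) or at least one (for $c=y$). We regard $\phi$ as a function on $d$-tuples $z=(z_1,\ldots,z_d)$ of rooted words, extended by zero. On its support the total length is at most $K$. Roots, and entries of $z$ that do not change, are omitted from formulas and summed over. Norms of functions are $\ell^2$-norms.

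For a nonempty word $u$ and $0\le p\le\ell(z_i)$, let $z[i,p,u]$ be obtained by inserting $u$ after the first $p$ letters of $z_i$. Define
\[
J_i(u,z)=\sum_p\phi(z[i,p,u]),\qquad E_i(f,c,z)=\sum_{z_i=\alpha c\beta}\phi(z_1,\ldots,\alpha f\beta,\ldots,z_d).
\]
In the second formula $f$ is a word of length at least two, $c\ne y$ is a letter, and $z$ is a tuple of monomials. Put $J=\sum_iJ_i$, $E=\sum_iE_i$, and
\begin{align*}
\Theta_J&=\sum_{u,z}\ell(u)^{-\theta}J^2,&T_J&=\sum_{i,u,z}(1+\ell(z_i))^{-\theta}J_i^2,\\
\Theta_E&=\sum_{f,c,z}(\ell(f)-1)^{-\theta}E^2,&T_E&=\sum_{i,f,c,z}\ell(z_i)^{-\theta}E_i^2.
\end{align*}
The quantities on the left will make up the main term of $D$, and those on the right will bound the errors. When we expand the square of a sum over positions, we call the products of a summand with itself \emph{diagonal}.

\subsection{Two sources of positivity}
A \emph{segment} $I=(i;p,q)$, where $0\le p<q\le K$, consists of the positions $p+1,\ldots,q$ of the $i$-th word. Let $\phi_I$ be the restriction of $\phi$ to tuples with $\ell(z_i)\ge q$, and let $\rho_I$ rotate these positions cyclically. For $0<r\le1$ put
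\[
Q_I(r)=\sum_{b=0}^{q-p-1}r^b\langle\phi_I,\rho_I^b\phi_I\rangle,\qquad N_I=Q_I(1).
\]
If $\zeta\neq1$ and $\zeta^{q-p}=1$, then $\sum_b(r\zeta)^b=(1-r^{q-p})/(1-r\zeta)$ has nonnegative real part. Diagonalizing $\rho_I$, we get
\begin{equation}\label{eq:poisson}
Q_I(r)\ge\frac{1+r+\cdots+r^{q-p-1}}{q-p}\,N_I\ge0.
\end{equation}
This is the classical positivity of the Poisson kernel. It is relevant because the words $\alpha u\tau\beta$ and $\alpha\tau u\beta$, obtained by inserting $u$ at two different places, differ by a rotation of the segment occupied by $u\tau$.

For $i\ne j$, a \emph{track} is a function
\[
\psi(s)=\psi_{\alpha,w,\gamma}(s)=\phi(\alpha w_{>s},\,w_{\le s}\gamma),\qquad 0\le s\le\ell(w).
\]
Here $\alpha,w,\gamma$ are words, $w=w_{\le s}w_{>s}$ with $\ell(w_{\le s})=s$, and the two displayed arguments are the $i$-th and the $j$-th. The roots and the other entries are part of the data of the track. Directly from the definitions, for any function $\kappa$ we have
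\begin{equation}\label{eq:track}
\sum_{u,z}\kappa(\ell(u))\,\phi(z[i,p,u])J_j(u,z)=\sum_{\psi:\ \ell(\alpha)=p}\ \sum_{s<s'}\kappa(s'-s)\psi(s)\psi(s'),
\end{equation}
and
\begin{equation}\label{eq:trackdiag}
\sum_{\psi:\ \ell(\alpha)=p}\ \sum_s\psi(s)^2\le K+1.
\end{equation}

\subsection{Segments near the ends of a word}
Let $\calL$ be the sum of $\sum_Iq^{-\theta}N_I$ and the same expression for the function obtained from $\phi$ by reversing all words. The factor $\eta$ below is the small parameter of the whole argument.

\begin{proposition}\label{prop:gain}
We have $\calL\lesssim\eta\,\Theta_J+C_\eta k^{1+\eta}$.
\end{proposition}

\begin{proof}
Fix $i$; all segments in this proof lie in the $i$-th word. Let $1/K\le t\le1/\delta$ and $t'=\delta t$. Let $\langle\cdot,\cdot\rangle_t$ be the inner product of functions of $(u,z)$ with the weight $e^{-t\ell(u)}$, and put
\[
U(u,z)=\sum_pe^{-t'p}\phi(z[i,p,u]),\qquad Q_I^\circ(r)=Q_I(r)-\|\phi_I\|^2.
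\]
Two different insertions of a word of length $b$ take place at positions $p$ and $q-b$ for a unique segment $I$, with $0<b<q-p$. Hence
\begin{align*}
\langle U,J_i\rangle_t&=\Delta+\sum_I\big(e^{-t'p}Q^\circ_I(e^{-t})+e^{-t'q}Q^\circ_I(e^{t'-t})\big),\\
\langle U,U\rangle_t&=\Delta'+2\sum_Ie^{-t'(p+q)}Q^\circ_I(e^{t'-t}),
\end{align*}
where the diagonal parts satisfy $0\le\Delta'\le\Delta$. Since $Q_I^\circ\ge-1$ by \eqref{eq:poisson},
\[
2\langle U,J_i\rangle_t-\langle U,U\rangle_t\ge2\sum_Ie^{-t'p}Q_I(e^{-t})-4\sum_Ie^{-t'p}.
\]
The last sum is $\lesssim k/t'$. For $j\ne i$, the kernel $e^{-t|s-s'|}$ is positive definite, so \eqref{eq:track} and \eqref{eq:trackdiag} give $-\langle U,J_j\rangle_t\lesssim k/t'$. Using $\langle J,J\rangle_t\ge2\langle U,J\rangle_t-\langle U,U\rangle_t$, we obtain
\begin{equation}\label{eq:onescale}
\sum_Ie^{-t'p}Q_I(e^{-t})\lesssim\langle J,J\rangle_t+\frac{k}{\delta t}.
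\end{equation}

Integrate this against $t^{\theta-1}dt$ over $[1/K,1/\delta]$. Since $\int_0^\infty t^{\theta-1}e^{-tb}dt=\Gamma(\theta)b^{-\theta}\le2b^{-\theta}$, the right hand side gives at most $2\Theta_J+C_\eta k^{1+\eta}$. On the left, all terms are nonnegative, and for a given $I$ we keep only the range $1/q\le t\le1/(\delta q)$. There $e^{-t'p}\ge e^{-1}$, and \eqref{eq:poisson} gives
\[
Q_I(e^{-t})\ge\frac{N_I}{q}\sum_{b=0}^{q-1}e^{-tb}\ge\frac{N_I}{2qt}.
\]
Finally, $q^{-1}\int_{1/q}^{1/(\delta q)}t^{\theta-2}dt=q^{-\theta}(1-\delta^\eta)/\eta=q^{-\theta}/(2\eta)$. It remains to sum over $i$ and to note that reversal preserves $\Theta_J$.
\end{proof}

\subsection{Summation by parts}
For a function $\kappa$ of a positive integer, put $\kappa''(1)=\kappa(2)-\kappa(1)$ and $\kappa''(a)=\kappa(a+1)-2\kappa(a)+\kappa(a-1)$ for $a\ge2$. Then $\kappa(b)=\kappa(1)+\sum_{a<b}(b-a)\kappa''(a)$. Consequently, for finite sequences $v_p,v'_p$ with partial sums $P_s=\sum_{p\le s}v_p$ and $P'_s=\sum_{p\ge s}v'_p$,
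\begin{equation}\label{eq:abel}
\sum_{p<p'}\kappa(p'-p)v_pv'_{p'}=\kappa(1)\sum_{p<p'}v_pv'_{p'}+\sum_{a\ge1}\kappa''(a)\sum_sP_sP'_{s+a+1}.
\end{equation}
Let $\sigma$ be either the identity or the bijection $\pi\colon c\tau\mapsto\tau c$ that moves the first letter of a word to its end. Put
\[
S_\sigma(\kappa)=\sum_{u,z}\ \sum_{p<p'}\kappa(p'-p)\,\phi(z[i,p,u])\,\phi(z[i,p',\sigma u]).
\]

\begin{lemma}\label{lm:kernel}
We have $|S_\sigma(\kappa)|\lesssim A(\calL+k^{1+\eta})$, provided that $\kappa$, which may depend on $N=\ell(z_i)+\ell(u)\le K$, satisfies
\[
|\kappa(1)|\le AN^{-\theta},\qquad\sum_{a<N-m}|\kappa''(a)|\le Am^{-1-\theta}\quad(1\le m\le N).
\]
\end{lemma}

\begin{proof}
Each of $S_\sigma(\kappa)$, $\calL$ and $\|\phi\|^2$ is a sum of contributions of the possible lengths of the $i$-th word, so we may assume that this length is $N$. Apply \eqref{eq:abel} for each $(u,z)$.

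The coefficient of $\kappa(1)$ is $S_\sigma(1)$. For $\sigma=\mathrm{id}$ it equals $\sum_I(N_I-\|\phi_I\|^2)$. For $\sigma=\pi$ it equals
\[
\sum_{\alpha,c,\beta}\ \sum_{w\ne\varnothing}\ \sum_{b=0}^{\ell(w)-1}\phi(\alpha\,c\,\pi^b(w)\,\beta)\,\phi(\alpha\,w\,c\,\beta).
\]
For fixed $\ell(\alpha)$ and $\ell(w)$, the operator $\sum_b\pi^b$ is positive semidefinite, so the absolute value of this contribution is at most $\frac12(N_I+N_{I'})$, where $I$ and $I'$ are the two positions of $w$. In both cases
\[
N^{-\theta}|S_\sigma(1)|\le N^{-\theta}\Big(\sum_IN_I+N^2\Big)\lesssim\calL+k^{1+\eta}.
\]

In the remaining terms use $2|P_sP'_{s'}|\le P_s^2+P'^2_{s'}$, where $s'=s+a+1\le\ell(z_i)$. The number $m=s+\ell(u)$ satisfies $a<N-m$. For fixed $m$, expanding the square gives
\[
\sum_{u,z}P_{m-\ell(u)}^2=\sum_{I:\ q\le m}(2N_I-\|\phi_I\|^2).
\]
So the terms $P_s^2$ contribute at most $A\sum_mm^{-1-\theta}\sum_{q\le m}N_I\lesssim A\calL$. The terms $P'^2_{s'}$ are their mirror images, since $\sigma$ is a bijection preserving length.
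\end{proof}

\begin{proposition}\label{prop:T}
We have $T_J\lesssim\calL+k^{1+\eta}$ and $T_E\lesssim\calL+nk^{1+\eta}$.
\end{proposition}

\begin{proof}
Let $\kappa(b)=(N+1-b)^{-\theta}$. This function is increasing and convex, so the sums in Lemma \ref{lm:kernel} telescope, and that lemma applies with $A=1$.

A word of length $N$ has $N+1-b$ subwords of length $b$. Hence the diagonal parts of $T_J$ and $T_E$ are $\lesssim k^{1+\eta}$ and $\lesssim nk^{1+\eta}$ respectively. The other terms of $T_J$ are the products $2\kappa(\ell(u))\phi(\alpha\tau u\beta)\phi(\alpha u\tau\beta)$ with $\tau\ne\varnothing$. Regarding $\tau$ as the inserted word, we see that for each $i$ they add up to $2S_{\mathrm{id}}(\kappa)$. The other terms of $T_E$ are
\begin{equation}\label{eq:Eterms}
2\kappa(\ell(f))\,\phi(\alpha\,c\tau\,f\beta)\,\phi(\alpha f\,\tau c\,\beta).
\end{equation}
They add up to $2S_\pi(\kappa)$ with the terms $\ell(f)=1$ omitted. Each omitted term compares two tuples differing by a transposition of positions, so together they are $\lesssim k^{2-\theta}$.
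\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{prop:gap}
Suppose that $(2d)^{-\eta}\ge\frac34$ and that $k$ is sufficiently large in terms of $d$ and $\eta$. Then
\[
\eta^{-1}nk^{1+\eta}\lesssim\Theta_E+C_\eta(\Theta_J+k^{1+\eta}).
\]
\end{proposition}

\begin{proof}
Define $\kappa$ by $\kappa(b+1)=b(b+\delta k)^{-1-\theta}$. Then $\kappa(1)=0$ and $\sum_a|\kappa''(a)|\le C_\eta k^{-1-\theta}$. Since $\kappa(b+1)\le b^{-\theta}$, we have $\Theta_E\ge\sum\kappa(\ell(f))E^2$. We expand this square.

In each tuple in the support of $\phi$, some word has length at least $k/d$. For $b\le k/2d$, it has at least $k/2d$ proper subwords of length $b+1$, and each can be replaced by any of $n$ letters. So the diagonal part is at least
\[
\frac{nk}{2d}\sum_{\delta k\le b\le k/2d}\frac{b^{-\theta}}4\ \ge\ \frac{nk^{1+\eta}}{64\,d\,\eta}
\]
for large $k$, because $(2d)^{-\eta}-\delta^\eta\ge\frac14$.

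The terms involving two positions of the same word are those of \eqref{eq:Eterms}. By Lemma \ref{lm:kernel} and Proposition \ref{prop:gain}, their sum is at most $C_\eta(\Theta_J+k^{1+\eta})$ in absolute value.

The terms involving two different words add up to
\[
\sum_{i\ne j}\ \sum_{\alpha,c,w,\gamma}\ \sum_{s<s'}\kappa(s'-s)\,\psi_{\alpha,w,c\gamma}(s)\,\psi_{\alpha c,w,\gamma}(s').
\]
By \eqref{eq:abel}, the absolute value of this is at most $C_\eta k^{-1-\theta}\sum_\psi\sum_s(P_s^2+P'^2_s)$, where $P_s,P'_s$ are the partial sums of the track $\psi$, and $0\le s\le\ell(w)$. For each track,
\begin{align*}
\sum_s(P_s^2+P'^2_s)&=\sum_{s,s'}(\ell(w)+2-|s-s'|)\psi(s)\psi(s')\\
&\le\sum_{s,s'}(K+2-|s-s'|)\psi(s)\psi(s').
\end{align*}
By \eqref{eq:track} and \eqref{eq:trackdiag}, the sum over all tracks is at most
\[
2\sum_{u,z}(K+2-\ell(u))\sum_{i\ne j}J_iJ_j+Ck^3\lesssim k^{1+\theta}\Theta_J+k^3,
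\]
where we used $\sum_{i\neq j}J_iJ_j\le J^2$. Multiplying by $C_\eta k^{-1-\theta}$ gives the required bound.
\end{proof}

\section{Homology in all weights}\label{sec:main}

\subsection{The main term}
Let $W$ multiply $F_1\otimes\cdots\otimes F_d$ by $\prod_im_{F_i}^{-1/2}$, and put $\widehat D=WDW^{-1}$, $\widehat D_s=WD_sW^{-1}$. Define
\[
R=\eta^{-1}\Lambda k^{1+\eta},\qquad\Theta=\Theta_E+\Lambda\Theta_J+R,\qquad T=T_E+\Lambda T_J+nk^{1+\eta}+R.
\]

Call the summands of $J_i$ with $p=0$ or $p=\ell(z_i)$ \emph{extreme}. If either $\ell(u)$ or $\ell(z_i)$ is fixed, an extreme summand has norm at most one. So its squared norm with the weight $\ell(u)^{-\theta}$ or $(1+\ell(z_i))^{-\theta}$ is $\lesssim k^\eta/\eta\le R/\Lambda$. We write $J_i^\circ$ for any function obtained from $J_i$ by omitting some extreme summands.

For a monomial $F=f\partial_c$ of weight $b$ and a tuple $z$ of monomials of weights $a_1,\ldots,a_d$, put
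\[
A_i(F,z)=\lambda_c^{1/2}\langle\phi,\,z_1\otimes\cdots\otimes(F\ins z_i)\otimes\cdots\otimes z_d\rangle,\qquad B=b^{-\theta/2}\sum_iA_i.
\]
After erasing $y$, the function $A_i$ becomes $E_i$ for $c\ne y$, and $\Lambda^{1/2}J_i^\circ$ for $c=y$. If $z$ is not a tuple of monomials, all nonzero summands of $J_i(u,z)$ are extreme. Hence
\begin{equation}\label{eq:compare}
\tfrac12\Theta-CR\le\|B\|^2\lesssim\Theta,\qquad\|a_i^{-\theta/2}A_i\|^2+\Lambda\|a_i^{-\theta/2}J_i^\circ\|^2\lesssim T,
\end{equation}
where the norms are taken over tuples of monomials. We shall use the functions
\[
\omega^+(a,b)=\Big(\frac1b+\frac1a\Big)^{\theta/2},\qquad\omega^-(a,b)=\Big(\frac1b-\frac1{a+b}\Big)^{\theta/2}.
\]
Subadditivity of $t\mapsto t^{\theta/2}$ shows that $|\omega^\pm-b^{-\theta/2}|\le a^{-\theta/2}$, and that
\begin{equation}\label{eq:omega}
|\omega^+-a^{-\theta/2}-b^{-\theta/2}|\le2(a+b)^{-\theta/2},\qquad|\omega^--b^{-\theta/2}|\le(a+b)^{-\theta/2}.
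\end{equation}

\subsection{Overlaps}
In this subsection we do not erase $y$. A term of $D_5$ transforms the entries in two places $i\ne j$ as follows:
\[
(\alpha\beta c'\gamma\,\partial_r,\ \mu\nu\,\partial_{c'})\longmapsto(\alpha c\nu\gamma\,\partial_r,\ \beta\mu\,\partial_c).
\]
Let $(a,b)$ and $(a',b')$ be the weights on the left and on the right, so that $a+b=a'+b'$. The coefficient of this term in $\widehat D_5$ is
\[
(\lambda_c\lambda_{c'})^{1/2}(bb')^{-\theta/2}(a'/a)^{\theta/2}=(\lambda_c\lambda_{c'})^{1/2}\,\omega^+(a,b)\,\omega^-(a',b').
\]
We group the terms according to the strings $\xi=\alpha c\nu$, $\mu$ and $\zeta=\beta c'\gamma$. Consider all collections consisting of places $i\ne j$, monomials in the other places, letters $r,c,c'$, and nonempty alternating strings $\xi,\mu,\zeta$, subject to two conditions: the last letter of $\mu$ and the first letter of $\zeta$ have the type of $c$; the first letter of $\mu$ and the last letter of $\xi$ have the type of $c'$. On this set define
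\begin{align*}
O_\omega&=\lambda_c^{1/2}\sum_{\xi=\alpha c\nu,\ \nu\ne\varnothing}\omega\cdot\phi(\alpha\zeta\,\partial_r,\ \mu\nu\,\partial_{c'}),\\
O'_\omega&=\lambda_{c'}^{1/2}\sum_{\zeta=\beta c'\gamma,\ \beta\ne\varnothing}\omega\cdot\phi(\xi\gamma\,\partial_r,\ \beta\mu\,\partial_c),
\end{align*}
where $\omega$ is evaluated at the weights of the two arguments, and terms whose arguments are not monomials are zero. The decompositions of $\xi$ and of $\zeta$ are chosen independently, so
\begin{equation}\label{eq:factor}
\langle\widehat D_5\phi,\phi\rangle=\langle O_{\omega^+},O'_{\omega^-}\rangle.
\end{equation}

\begin{lemma}\label{lm:overlap}
We have $|\langle\widehat D_s\phi,\phi\rangle|\lesssim T+\sqrt{T\Theta}$ for $s=5,6$.
\end{lemma}

\begin{proof}
Reversal of strings preserves $T$ and $\Theta$, exchanges $D_5$ with $D_6$, and exchanges $O$ with $O'$. Also, $O_\omega$ is linear in $\omega$. By \eqref{eq:factor} and \eqref{eq:omega}, it suffices to prove $\|O_\omega\|^2\lesssim T+\sqrt{T\Theta}$ in three cases:
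\[
|\omega(a,b)|\le(a+b)^{-\theta/2},\qquad\omega(a,b)=b^{-\theta/2},\qquad\omega(a,b)=a^{-\theta/2}.
\]

A diagonal term of $\|O_\omega\|^2$ is specified by a tuple, splittings $\alpha|\zeta$ and $\mu|\nu$ of two of its strings, and a letter $c$. Since $ab\,\omega(a,b)^2\le k^{1+\eta}$ in all three cases, the diagonal part is $\lesssim(n+\Lambda)k^{1+\eta}\le T$.

The other terms come from decompositions $\xi=\alpha c\tau c\nu$, and involve the products
\[
\phi(\alpha\,c\tau\,\zeta\,\partial_r,\ \mu\nu\,\partial_{c'})\ \phi(\alpha\zeta\,\partial_r,\ \mu\,\tau c\,\nu\,\partial_{c'}).
\]
Let $z$ be the tuple with $z_i=\alpha\zeta\partial_r$ and $z_j=\mu\nu\partial_{c'}$; if the product is nonzero, $z$ consists of monomials. Fix the type of $c$, and erase $y$. Then $c\tau$ runs once over all nonempty words $u$, and $\tau c$ becomes $\sigma u$, where $\sigma=\mathrm{id}$ if $c=y$ and $\sigma=\pi$ otherwise. The allowed splittings $\alpha|\zeta$ run once over all positions of insertion in the word $z_i$, except possibly the extreme ones. The same holds, independently, for $\mu|\nu$ and $z_j$. So the terms with $c$ of the given type add up to
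\[
2\lambda_c\sum_{i\ne j}\ \sum_{u,z}\omega(a_i+b,a_j)\,\omega(a_i,a_j+b)\,J_i^\circ(u,z)\,J_j^\circ(\sigma u,z),\qquad b=\ell(u).
\]

In the first case, the product of the two values of $\omega$ is at most $(a_ia_j)^{-\theta/2}$ in absolute value, and \eqref{eq:compare} bounds the sum by a multiple of $T$.

In the second case, that product is $a_j^{-\theta/2}(a_j+b)^{-\theta/2}$, which does not depend on $i$. We sum over $i$ first. Up to extreme summands, $\sum_{i\ne j}J_i^\circ$ equals $J-J_j$, so
\[
\Lambda\,\Big\|(a_j+b)^{-\theta/2}\sum_{i\ne j}J_i^\circ\Big\|^2\lesssim\Theta+T.
\]
The Cauchy--Schwarz inequality and \eqref{eq:compare} now give the bound $\sqrt{T(\Theta+T)}$, up to a constant. The third case is the same, with the sum over $j$ taken first.
\end{proof}

\subsection{Positivity of the Laplace operator}

\begin{proposition}\label{prop:errors}
There is $C_1$, depending only on $d$, such that $\langle\widehat D\phi,\phi\rangle\ge\frac14\Theta-C_1T$.
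\end{proposition}

\begin{proof}
Put $B^\pm=\sum_i\omega^\pm(a_i,b)A_i$. By \eqref{eq:compare}, we have $\|B^\pm-B\|^2\lesssim T$. We go through the terms of Proposition \ref{prop:formula}.

\emph{The term $D_0$.} Since $m_{F\ins z_i}/m_{z_i}=(a_i/(a_i+b))^\theta$,
\[
\langle\widehat D_0\phi,\phi\rangle=\sum_Fm_F\langle L_F^*W^{-1}\phi,L_F^*W\phi\rangle=\langle B^-,B^+\rangle.
\]
This differs from $\|B\|^2$ by at most a multiple of $T+\sqrt{T\Theta}$.

\emph{The terms $D_1$ and $D_2$.} Let $A_j^\dagger(F,z)$ be the value of $A_j$ at the argument in which $F$ and $z_j$ have been exchanged. Then $\|b^{-\theta/2}A_j^\dagger\|^2\lesssim T$, and
\begin{align*}
\langle\widehat D_1\phi,\phi\rangle&=\sum_{j,F,z}\Big(1-\Big(\frac b{a_j+b}\Big)^\theta\Big)\Big(\frac{a_j+b}{a_j}\Big)^{\theta/2}\,b^{-\theta/2}A_j^\dagger\,B^-,\\
\langle\widehat D_2\phi,\phi\rangle&=\sum_{j,F,z}(a_j+b)^{-\theta}A_j^\dagger A_j.
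\end{align*}
In the first line, the product of the first two factors lies in $[0,1]$, because $1-t^\theta\le1-t$ for $0\le t\le1$. So this line is $\lesssim T+\sqrt{T\Theta}$ in absolute value. In the second line, $(a_j+b)^{-\theta}\le(a_jb)^{-\theta/2}$, which gives the bound $\lesssim T$.

\emph{The term $D_3$.} It preserves all weights and types, so $\widehat D_3=D_3$. For fixed weights and types, it is a sum of $\lesssim k$ operators, one for each choice of a root and of a position in another factor. Each acts on these two letters by $c'\otimes c'\mapsto\sum_cc\otimes c$, and by zero on unequal letters, with a coefficient at most $\lambda_{c'}$. Its norm is at most $n+\Lambda$. Hence $\|D_3\|\lesssim(n+\Lambda)k\le T$.

\emph{The term $D_4$.} It transforms $(\alpha f\beta\partial_r,\,g\partial_c)$ into $(\alpha g\beta\partial_r,\,f\partial_c)$. Let $a,b,b'\ge1$ be the weights of $\alpha c\beta\partial_r$, $f\partial_c$ and $g\partial_c$. The coefficient in $\widehat D_4$ is
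\[
\lambda_c(bb')^{-\theta/2}\Big(\frac{a+b'}{a+b}\Big)^{\theta/2}\le\Lambda\,b^{-\theta/2}\big(b'^{-\theta}+a^{-\theta}\big)^{1/2}.
\]
Given the two places, a term is determined by its source and the substring $f$. It is also determined by its target and the substring $g$. A string has $\lesssim k$ substrings of each length, and $\sum_{b\le k}b^{-\theta}\le k^\eta/\eta$. So the Cauchy--Schwarz inequality gives $|\langle\widehat D_4\phi,\phi\rangle|\lesssim R\le T$.

Together with Lemma \ref{lm:overlap} and \eqref{eq:compare}, these bounds give
\[
\langle\widehat D\phi,\phi\rangle\ge\tfrac12\Theta-C(T+\sqrt{T\Theta})\ge\tfrac14\Theta-(C+C^2)T.\qedhere
\]
\end{proof}

\subsection{The main result}

\begin{theorem}\label{th:main}
For every $d\ge1$ there is $n_0(d)$ such that for $n=\dim(V)\ge n_0(d)$ we have $H_d^{(k)}(\Der^+(\Ass(V)))=0$ for all $k>2d$, and all multiplicities in $H_d(\Der^+(\Ass(V)))$ equal their stable values.
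\end{theorem}

\begin{proof}
By Propositions \ref{prop:gain} and \ref{prop:T}, there is $C_2$, depending only on $d$, such that
\[
T\le C_2(\eta\,\Theta+nk^{1+\eta})+C_\eta\Lambda k^{1+\eta}.
\]
Let $C_3$ be the constant implicit in the sign $\lesssim$ of Proposition \ref{prop:gap}. We choose the parameters in the following order.

First choose $\eta$ so small that $(2d)^{-\eta}\ge\frac34$, $C_1C_2\eta\le\frac18$ and $(8C_3\eta)^{-1}\ge C_1C_2+1$. Next take $\Lambda\ge1$ at least as large as the constant $C_\eta$ of Proposition \ref{prop:gap}. That proposition then gives $k_0$ such that $\Theta\ge nk^{1+\eta}/(C_3\eta)$ for $k\ge k_0$. The numbers $\eta$, $\Lambda$, $k_0$ depend only on $d$. For $k\ge k_0$, Proposition \ref{prop:errors} yields
\[
\langle\widehat D\phi,\phi\rangle\ge\tfrac18\Theta-C_1C_2nk^{1+\eta}-C_1C_\eta\Lambda k^{1+\eta}\ge(n-C_1C_\eta\Lambda)\,k^{1+\eta}.
\]

So there is $n_1(d)$ such that, for all $n\ge n_1(d)$ and all $k\ge k_0$, the operator $D$ is invertible on the finite-dimensional weight $k$ part of $\q^{\otimes d}$, and hence on that of $\bigwedge^d\q$. It maps cycles injectively to boundaries. Thus $H_d^{(k)}(\q)=0$, and by Lemma \ref{lm:retract} the same holds for $\Der^+(\Ass(V))$. Only the finitely many weights $k<k_0$ remain. Since $k_0$ does not depend on $n$, Proposition \ref{prop:stable} covers all of them once $n$ is large enough.
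\end{proof}

We may and do assume that $n_0(d)$ is nondecreasing.

\begin{corollary}
For $\dim(V)\ge n_0(d)$, the Lie algebra $\Der^+(\Ass(V))$ is of type $FP_d$. For $\dim(V)\ge n_0(2)$, it has a finite presentation with generators $V^*\otimes V^{\otimes2}$ in weight one and $V^{\otimes2}$ in weight two, and with relations of weights at most four.
\end{corollary}

\begin{proof}
For a positively graded Lie algebra $\mathfrak g$, the minimal free resolution of the trivial module has terms $U(\mathfrak g)\otimes H_j(\mathfrak g)$, and $H_1(\mathfrak g)$, $H_2(\mathfrak g)$ are the minimal spaces of generators and relations. The stable value of $H_1$ is given in \cite[Th.~1.2]{MSS}.
\end{proof}

\section{Discussion of results and perspectives}\label{sec:disc}

\subsection{Failure of uniform stability}
No argument valid for all operads can prove Theorem \ref{th:main}. The obstruction is the following observation on growth, in the spirit of the Golod--Shafarevich inequality. We write $M(t)$ for the Hilbert series of a graded space $M$.

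\begin{lemma}\label{lm:growth}
Let $\mathfrak g$ be a positively graded Lie algebra whose Hilbert series has radius of convergence $\rho\in(0,1)$ and converges at $\rho$. Then the Hilbert series of $H_1(\mathfrak g)$ has radius of convergence $\rho$.
\end{lemma}

\begin{proof}
Let $U=U(\mathfrak g)$. By the PBW theorem, $U(\rho)<\infty$, so $U_{\ge N}(\rho)<1$ for some $N$. Let $H\subset\mathfrak g$ be a minimal graded space of generators, and put $M=(U_{<N}H)\cap U_{\ge N}$. A product of generators of weight at least $N$ has a shortest initial part of weight at least $N$, and that part lies in $M$. Therefore $U=\sum_{j\ge0}M^jU_{<N}$.

If $H(t)$ converged beyond $\rho$, so would $M(t)$. As $M(\rho)<1$, we would have $M(t)<1$ for some $t>\rho$. Then $U(t)\le U_{<N}(t)/(1-M(t))<\infty$, contradicting $\mathfrak g\subset U$.
\end{proof}

\begin{theorem}\label{th:prelie}
For every $n=\dim(V)\ge1$ we have
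\[
\limsup_{k\to\infty}\big(\dim H_1^{(k)}(\Der^+(\PL(V)))\big)^{1/k}\ge en.
\]
The multiplicities in $H_1(\Der^+(\PL(V)))$ do not stabilize uniformly.
\end{theorem}

\begin{proof}
The algebra $\PL(V)$ has a basis of rooted trees with vertices coloured by $n$ colours \cite{CL}. Its Hilbert series $P$ therefore has a positive radius of convergence $\rho$, and satisfies $P(t)=nt\exp\big(\sum_{j\ge1}P(t^j)/j\big)$. For $0<t<\rho$ this gives $P(t)e^{-P(t)}\ge nt$. Hence $\rho\le1/(en)$, and $P(t)$ stays bounded as $t\to\rho$. Lemma \ref{lm:growth}, applied to $\Der^+(\PL(V))\cong V^*\otimes\PL(V)_{\ge2}$, proves the first claim.

By \cite[Th.~4.2, Th.~4.6, and the proof of Cor.~4.11]{Do}, the stable value of $H_1^{(k)}$ for $k\ge2$ is a polynomial functor of $V$ that is a quotient of the degree $k$ part of $S(V)\otimes T(V)$. Uniform stability would thus give $\dim H_1^{(k)}\le(k+1)n^k$ for some fixed $n$ and all $k\ge2$, contradicting the first claim.
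\end{proof}

\subsection{Small rank and other Lie algebras of derivations}
Our proof uses the size of $n$ only at its very last step, to absorb an error of order $k^{1+\eta}$. It does not show that $H_d(\Der^+(\Ass(V)))$ is finite-dimensional for $2\le n<n_0(d)$; for $n=1$ this is Goncharova's theorem.

We have also not treated the Lie algebras $\SDer^+(\Ass(V))$ and $\Der^+(\Lie(V))$. For the former, the complex of \cite[Th.~4.15]{Do} has an unbounded number of tensor factors in each homological degree, and our constants depend on that number. For the latter, we know of no inner product for which an analogue of \eqref{eq:poisson} controls the Laplace operator. Lemma \ref{lm:growth} gives no obstruction in that case, since the Hilbert series of a free Lie algebra of rank at least two diverges at its radius of convergence, although only logarithmically.

\end{document}
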